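\documentclass[journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\dr}{\mathsf{d}}

\begin{document}

\title{A Short Analysis of Posterior Matching Search with Size-Dependent Measurement Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the search for a target in one of $1/\delta$ bins, using membership queries whose answers become noisier as the queried set grows. Chiu and Javidi bounded the expected number of queries that three strategies, $sortPM$, $hiePM$ and $dyaPM$, need to reach error probability $\epsilon$. Their analysis combines the Extrinsic Jensen--Shannon divergence with a large deviation bound on the query size.

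We give a short, self-contained proof of all three bounds. For each strategy, one explicit convex function of the posterior gains at least one unit per query in expectation, and summing these gains proves the theorem. The strategies, the stopping rule and the leading terms are unchanged. The remainder $o(\log\frac{1}{\delta\epsilon})$ is replaced by an explicit term which, for a fixed threshold on the query size, is bounded uniformly in $\delta$ and $\epsilon$.
\end{abstract}

\section{Introduction}

An agent must locate a target by repeatedly asking whether it lies in a chosen region. Each answer may be wrong, and errors are more likely for larger regions. Beam alignment is a typical example, since a wide beam covers more directions with less gain \cite{CRJ}. A good query should hold about half of the posterior probability, and it should also be small. At the start these two demands conflict, so an analysis has to show that large queries account for little of the search time. Our purpose is to give an elementary proof of this for the strategies of Chiu and Javidi \cite{CJ}.

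\subsection{Literature Review}

When the noise does not depend on the query, the problem is that of coding with feedback over a binary symmetric channel (BSC). Splitting the posterior at its median goes back to Horstein \cite{Horstein} and to Burnashev and Zigangirov \cite{BZ}, and Shayevitz and Feder \cite{SF} extended it to general Posterior Matching. Burnashev \cite{Burnashev} found the optimal trade-off between rate and reliability for variable-length codes. Naghshvar, Javidi and Wigger \cite{NJW} analyzed a deterministic scheme attaining it through the average log-likelihood ratio of the posterior, whose drift is the Extrinsic Jensen--Shannon (EJS) divergence. Their stopping-time theorem joins two drift regimes into one submartingale. Sharper bounds for a fixed channel are due to Yang et al.\ \cite{Yang}, Antonini et al.\ \cite{Antonini} and Yavas \cite{Yavas}. These works account separately for communication, confirmation and the returns from the second to the first.

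For size-dependent noise, Kaspi, Shayevitz and Javidi \cite{KSJ} attained the optimal trade-off with a randomized search in three phases. The deterministic strategy $sortPM$ appeared in \cite{CJ16}, and $hiePM$ was applied to beam alignment in \cite{CRJ}. The monograph \cite{ZH} surveys the wider area.

The closest work is \cite{CJ}, whose Theorems~1--3 we reprove. The earlier proofs of these bounds that we know of all rely on the EJS method. In \cite{CJ}, a coarsened log-likelihood ratio is shown to have positive drift, by a separate calculation for each strategy. Azuma's inequality then bounds the probability of a large query at time $t$, and a restart argument combines this with the theorem of \cite{NJW}.

Several ingredients of our proof are borrowed. From \cite{CJ} we take the idea of controlling large queries through a coarse view of the posterior, sorted or dyadic, and the observation that re-sorting can only help. Measuring progress by concave or convex functions of the posterior goes back to DeGroot \cite{DeGroot}. The entropy decrement is used in \cite{Burnashev,JFS}, and the posterior error probability is tracked in the converse of Berlin et al.\ \cite{Berlin}. The first two terms of our potential can be viewed as a reweighted variant of the functional of \cite{NJW}. Finally, the bounded quadratic variation of a posterior probability is a familiar tool from repeated games \cite{AM}.

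\subsection{Our Contributions}

We prove the three theorems of \cite{CJ} from a single drift inequality. The proof uses no result of the papers above, and differs from the earlier one in three ways.
\begin{enumerate}
\item \emph{No tail bound on the query size is needed.} Each large query changes the probability of some large set by at least a constant. It therefore raises the expectation of a sum of squared probabilities, and this sum is bounded by the number of scales involved.
\item \emph{No phases need to be joined.} Every term of the potential is convex, so no query lowers its expectation. Each term can be ignored when it is not useful, and returns from confirmation to search need no analysis.
\item \emph{The remainder is explicit.} It depends only on the size threshold and the largest crossover probability. In particular, it stays bounded even if the smallest crossover probability tends to zero with $\delta$.
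\end{enumerate}

\subsection{Notations}

Logarithms are natural unless a base is shown; the leading terms of our bounds do not depend on the base. For a probability vector $\bpi$, the entropy is $H(\bpi)$, and the \emph{mass} of a set $A$ is $\pi_A=\sum_{i\in A}\pi_i$. The binary entropy function is $h$, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence. We write $I(q,p)$ for the mutual information across a BSC with crossover probability $p$ and input $\mathrm{Bern}(q)$, and
\[
C_1(p)=D\big(\mathrm{Bern}(p)\,\|\,\mathrm{Bern}(1-p)\big)=(1-2p)\log\frac{1-p}{p}.
\]

\section{Problem Setup}

The target $\theta$ is uniform on $\{1,\dots,M\}$, where $M=1/\delta\ge2$. A query $S$ returns
\[
Y=\mathbf{1}(\theta\in S)\oplus Z,\qquad Z\sim\mathrm{Bern}(p_S),\qquad p_S:=p[\delta|S|].
\]
The noise profile $p[\cdot]:(0,1)\to(0,\frac12)$ is non-decreasing. Given $S$, the noise $Z$ is independent of $\theta$ and of the past.

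Let $\bpi(t)$ be the posterior of $\theta$ after $t$ answers. A strategy chooses the next query as a function of $\bpi(t)$. For $0<\epsilon<1$, the search stops at
\[
\tau=\tau_{\epsilon,\delta}=\min\Big\{t\ge1:\ \max_i\pi_i(t)>1-\epsilon\Big\}
\]
and declares a most likely bin, which is wrong with probability at most $\epsilon$.

Almost all of our analysis concerns a single query. Let $\bpi$ be the current posterior and $S$ the set chosen at $\bpi$, and put
\[
x=\max_i\pi_i,\qquad \Delta=|2\pi_S-1|.
\]
Let $B_0=\mathrm{Bern}(p_S)$ and $B_1=\mathrm{Bern}(1-p_S)$. The answer $Y$ has law $Q=\pi_SB_1+(1-\pi_S)B_0$, and the next posterior $\bpi'$ is
\begin{equation}\label{eq:bayes}
\pi_i'=\pi_i\,\frac{B_{\mathbf{1}(i\in S)}(Y)}{Q(Y)}.
\end{equation}
All coordinates stay positive, so we consider only such vectors $\bpi$. The \emph{drift} of a function $F$ at $\bpi$ is
\[
\dr F=\E[F(\bpi')]-F(\bpi),
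\]
where the expectation is over $Y\sim Q$. Since $\E[\bpi']=\bpi$, we have
\begin{equation}\label{eq:jensen}
\dr F\ge0\quad\text{for every convex }F,\qquad\qquad
\dr(\pi_A^2)=\Var(\pi_A')\quad\text{for every fixed set }A.
\end{equation}

\section{Search Strategies and Main Results}

We now recall the three strategies of \cite{CJ} and state a bound for each. Ties may be broken by any rule. We will see that none of the strategies queries more than $\lceil M/2\rceil$ bins, so we set
\[
p_{\max}=p\big[\delta\lceil M/2\rceil\big],\qquad K=\frac{256}{(1-2p_{\max})^2}.
\]
We have $p_{\max}=p[1/2]$ for even $M$, and $p_{\max}\le p[2/3]$ for every $M\ge2$. Hence $K$ is bounded by a constant that depends only on the noise profile.

\subsection{Sorted Posterior Matching}

The strategy $sortPM$ lists the bins in decreasing order of mass. It queries the initial segment of this list whose mass is closest to $\frac12$.

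\begin{theorem}\label{thm:sort}
For every $\delta\le\alpha<1$ and $0<\epsilon<1$, the search time of $sortPM$ satisfies
\[
\E[\tau_{\epsilon,\delta}]\le\frac{\log(1/\delta)}{I(1/2,p[\alpha])}+\frac{\log(1/\epsilon)}{C_1(p[\delta])}+K\log_2\frac{16}{\alpha}.
\]
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:sort}.
\end{proof}

\subsection{Hierarchical Posterior Matching}

For this strategy and the next, $M=2^L$, as in \cite{CJ}. A \emph{node} is a dyadic interval $\{m2^j+1,\dots,(m+1)2^j\}\subseteq\{1,\dots,M\}$, with integers $m,j\ge0$. Let $T$ be a node of smallest size with $\pi_T\ge\frac12$. If $|T|>1$, let $T_0$ and $T_1$ be its left and right halves.

The strategy $hiePM$ queries $T$ if $|T|=1$. Otherwise it queries whichever of $T,T_0,T_1$ has mass closest to $\frac12$.

\begin{theorem}\label{thm:hie}
For every $\delta\le\alpha<1$ and $0<\epsilon<1$, the search time of $hiePM$ satisfies
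\[
\E[\tau_{\epsilon,\delta}]\le\frac{\log(1/\delta)}{I(1/3,p[\alpha])}+\frac{\log(1/\epsilon)}{C_1(p[\delta])}+K\log_2\frac{16}{\alpha}.
\]
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:tree}.
\end{proof}

\subsection{Dyadic Posterior Matching}

The strategy $dyaPM$ uses the same node $T$. Among the intervals that begin at the left endpoint of $T$, it queries the one whose mass is closest to $\frac12$.

\begin{theorem}\label{thm:dya}
For every $\delta\le\alpha<1$ and $0<\epsilon<1$, the search time of $dyaPM$ satisfies
\[
\E[\tau_{\epsilon,\delta}]\le\frac{\log(1/\delta)}{I(1/2,p[\alpha])}+\frac{\log(1/\epsilon)}{C_1(p[\delta])}+K\log_2\frac{16}{\alpha}.
\]
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:tree}.
\end{proof}

\subsection{Asymptotic Results}

Put $q=\frac12$ for $sortPM$ and $dyaPM$, and $q=\frac13$ for $hiePM$.

\begin{corollary}\label{cor}
Fix the noise profile and any $\kappa>0$. For each of the three strategies, as $\delta\epsilon\to0$,
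\[
\E[\tau_{\epsilon,\delta}]\le\frac{\log(1/\delta)}{I(q,p[\alpha])}+\frac{\log(1/\epsilon)}{C_1(p[\delta])}+O\Big(\log\log\frac1{\delta\epsilon}\Big),
\]
uniformly over $(e\log\frac1{\delta\epsilon})^{-\kappa}<\alpha<1$.
\end{corollary}
\begin{proof}
In this range $\log(16/\alpha)=O(\log\log\frac1{\delta\epsilon})$, which settles the case $\alpha\ge\delta$. If $\alpha<\delta$, apply the theorems with $\delta$ in place of $\alpha$. Their first and third terms then sum to at most $\log(1/\alpha)/I(q,p_{\max})+K\log_2(16/\alpha)$, which is $O(\log\log\frac1{\delta\epsilon})$.
\end{proof}

\begin{remark}
Corollary~\ref{cor} contains Theorems~1--3 of \cite{CJ}. Those theorems have remainder $o(\log\frac1{\delta\epsilon})$, use particular constants $\kappa=K_s,K_h,K_d$, and take $\alpha=2^{-l}$ for $hiePM$ and $dyaPM$.
\end{remark}

\begin{remark}
Fix $\epsilon$ and take $\alpha=1/\log(1/\delta)$. Then $\liminf_{\delta\to0}\log(1/\delta)/\E[\tau]\ge I(q,p[0^+])$. For fixed $\delta$, taking $\alpha=\delta$ gives $\liminf_{\epsilon\to0}\log(1/\epsilon)/\E[\tau]\ge C_1(p[\delta])$. These are the rates and the reliability reported in \cite{CJ}.
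\end{remark}

\section{Conclusion}

The three terms of each bound correspond to three convex functions of the posterior. Negative entropy gives the resolution term, and the negative logarithm of the error probability gives the reliability term. A sum of squared masses covers the losses from large or slightly unbalanced queries. We have not optimized $K$, and for a fixed channel the bounds of \cite{Yang,Antonini,Yavas} have much smaller constants. The argument also leaves open whether $hiePM$ attains a rate above $I(1/3,p[0^+])$, as suggested in \cite{CJ}.

\appendices

\section{Proof of the Theorems}

\subsection{Overview of the Proof}

We use the convex functions
\[
-H(\bpi),\qquad G(\bpi)=\max_i\log\frac1{1-\pi_i},\qquad W(\bpi)=\sum_i\pi_i^2,
\]
together with a function $V$ that is built like $W$ from the masses of large sets. Call a set $A$ \emph{uncut} by the query $S$ if $A\subseteq S$ or $A\subseteq S^c$. Lemma~\ref{lem:step} in Appendix~\ref{app:step} gives three direct consequences of Bayes' rule. They bound from below the drift of $-H$, the drift of $G$, and the variance of the new mass of an uncut set.

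A query of at most $\alpha M$ bins yields at least a fraction $1-\Delta^2$ of the desired entropy decrease. The missing $\Delta^2$ is supplied by $G$ when $x\ge\frac12$, and by $W$ when $x<\frac12$. A larger query is covered entirely by $V$. Lemma~\ref{lem:main} makes this precise, and it then remains to choose $V$ for each strategy.

\subsection{Bounding the Expected Search Time by a Convex Potential}

\begin{lemma}\label{lem:main}
Let $\delta\le\alpha<1$ and $q\in\{\frac13,\frac12\}$, and let $V$ be convex with $0\le V\le\log_2(4/\alpha)$. Suppose that, at every $\bpi$, a strategy satisfies $1\le|S|\le\lceil M/2\rceil$ and the following conditions.
\begin{enumerate}
\item[(i)] If $x\ge\frac12$, then $S$ is a single bin of mass $x$.
\item[(ii)] If $x<\frac12$, then $\Delta\le\max\{x,\,1-2q\}$.
\item[(iii)] If $x<\frac12$ and $|S|>\alpha M$, then $\dr V\ge\Var(\pi'_A)$ for some uncut set $A$ with $\pi_A\ge\frac18$.
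\end{enumerate}
Then
\[
\E[\tau]\le\frac{\log(1/\delta)}{I(q,p[\alpha])}+\frac{\log(1/\epsilon)}{C_1(p[\delta])}+K\log_2\frac{16}{\alpha}.
\]
\end{lemma}

\begin{proof}
Write $R=I(q,p[\alpha])$ and $C_1=C_1(p[\delta])$, and define
\[
\Phi=-\frac{H}{R}+\frac{G}{C_1}+KW+KV.
\]
We claim that $\dr\Phi\ge1$ at every $\bpi$. By \eqref{eq:jensen}, all four terms have nonnegative drift, so we may discard any of them. By Lemma~\ref{lem:step}(a), whenever $|S|\le\alpha M$,
\begin{equation}\label{eq:small}
\dr(-H)\ge(1-\Delta^2)R,\qquad\text{and}\qquad \dr(-H)\ge R\ \text{ if }\Delta\le1-2q.
\end{equation}
If $x<\frac12$, then (ii) gives $\Delta\le\frac12$, so Lemma~\ref{lem:step}(c) applies. There are three cases.
\begin{enumerate}
\item Suppose $x\ge\frac12$. By (i), $|S|=1\le\alpha M$. Then \eqref{eq:small} and Lemma~\ref{lem:step}(b) give $\dr\Phi\ge1-\Delta^2+\Delta\ge1$.
\item Suppose $x<\frac12$ and $|S|\le\alpha M$. If $\Delta\le1-2q$, then \eqref{eq:small} suffices. Otherwise $\Delta\le x$ by (ii). A single bin of mass $x$ is uncut, so \eqref{eq:jensen} and Lemma~\ref{lem:step}(c) give $K\,\dr W\ge x^2$. Hence $\dr\Phi\ge1-\Delta^2+x^2\ge1$.
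\item Suppose $x<\frac12$ and $|S|>\alpha M$. Then (iii) and Lemma~\ref{lem:step}(c) give $\dr\Phi\ge K\,\dr V\ge(8\pi_A)^2\ge1$.
\end{enumerate}
This proves the claim. The event $\{t<\tau\}$ is determined by the first $t$ answers, so summing over $t$ gives, for every $n$,
\begin{equation}\label{eq:sum}
\E[\tau\wedge n]\le\sum_{t=0}^{n-1}\E\Big[\mathbf{1}(t<\tau)\big(\Phi(\bpi(t+1))-\Phi(\bpi(t))\big)\Big]
=\E\big[\Phi(\bpi(\tau\wedge n))\big]-\Phi(\bpi(0)).
\end{equation}
Every random variable in \eqref{eq:sum} takes finitely many values.

It remains to bound $\Phi$ at the two ends. We may assume $\delta\le1-\epsilon$, since otherwise $\tau=1$. Then $G(\bpi(t))\le\log(1/\epsilon)$ for all $0\le t<\tau$. By \eqref{eq:bayes}, one query multiplies the mass of any set by at least $p[\delta]/(1-p[\delta])$. Applied to the complement of each bin, this shows that one query raises $G$ by at most
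\[
\log\frac{1-p[\delta]}{p[\delta]}=\frac{C_1}{1-2p[\delta]}\le KC_1 .
\]
Since $H\ge0$ and $W\le1$, it follows that
\[
\Phi(\bpi(\tau\wedge n))\le\frac{\log(1/\epsilon)}{C_1}+2K+K\log_2\frac4\alpha.
\]
Also $\Phi(\bpi(0))\ge-\log(1/\delta)/R$, because $G,W,V\ge0$. Substitute these two bounds into \eqref{eq:sum} and let $n\to\infty$.
\end{proof}

In both applications below, $V$ has one summand with values in $[0,1]$ for each element of
\[
J=\{j\in\mathbb{Z}_{\ge0}:\ \alpha M/2<2^j<M\}.
\]
Hence $0\le V\le|J|\le\log_2(4/\alpha)$, as Lemma~\ref{lem:main} requires.

\subsection{Proof of Theorem~\ref{thm:sort}}\label{app:sort}

We check the hypotheses of Lemma~\ref{lem:main} with $q=\frac12$. The heaviest $\lceil M/2\rceil$ bins have mass at least $\frac12$, so $|S|\le\lceil M/2\rceil$. If $x\ge\frac12$, the first bin alone is closest to $\frac12$, which is (i). If $x<\frac12$, the masses of the initial segments pass $\frac12$ in steps of at most $x$. One of them is therefore within $x/2$ of $\frac12$, so $\Delta\le x$, which is (ii).

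For (iii), take the convex function
\[
V(\bpi)=\sum_{j\in J}\ \max_{|A|=2^j}\pi_A^2 .
\]
Suppose $x<\frac12$ and $|S|>\alpha M$. Choose $j$ with $2^j\le|S|<2^{j+1}$, so that $j\in J$. Let $A$ consist of the first $2^j$ bins of the sorted list. Then $A\subseteq S$, and $\pi_A\ge\pi_S/2\ge\frac18$ by sorting and (ii). The $j$th summand of $V$ equals $\pi_A^2$ at $\bpi$ and is at least $(\pi'_A)^2$ at $\bpi'$. The other summands have nonnegative drift, so $\dr V\ge\Var(\pi'_A)$. \qed

\subsection{Proof of Theorems~\ref{thm:hie} and~\ref{thm:dya}}\label{app:tree}

We check the hypotheses of Lemma~\ref{lem:main} with $q=\frac13$ for $hiePM$ and $q=\frac12$ for $dyaPM$. One half of $\{1,\dots,M\}$ has mass at least $\frac12$, so $|T|\le M/2$. Both strategies choose $S\subseteq T$; for $dyaPM$ this is because $\pi_T\ge\frac12$. If $x\ge\frac12$, then $T$ is a single bin of mass $x$, which gives (i).

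Now let $x<\frac12$. Then $|T|>1$, and $\pi_{T_0},\pi_{T_1}<\frac12$ by the minimality of $T$. For $dyaPM$, the masses of the candidate intervals pass $\frac12$ in steps of at most $x$, so again $\Delta\le x$. For $hiePM$, either $\pi_T\in[\frac12,\frac23]$ or the heavier half of $T$ has mass in $(\frac13,\frac12)$, so $\Delta\le\frac13$. This gives (ii).

For (iii), take the convex function
\[
V(\bpi)=\sum_{j\in J}\ \sum_{\text{nodes }N:\,|N|=2^j}\pi_N^2 .
\]
Each inner sum is at most $1$, because nodes of equal size are disjoint. If $|S|>\alpha M$, then $\alpha M<|T|\le M/2$, so both $T$ and $T_0$ occur in $V$. By \eqref{eq:jensen},
\[
\dr V\ge\Var(\pi'_{T_0})+\Var(\pi'_T)=\Var(\pi'_{T_0})+\Var(\pi'_{T^c}).
\]
The set $T^c$ is uncut because $S\subseteq T$. The set $T_0$ is also uncut: $hiePM$ has $S\in\{T,T_0,T_1\}$, and $dyaPM$ has $T_0\subseteq S$ because $\pi_{T_0}<\frac12$. Finally,
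\[
\pi_{T_0}+\pi_{T^c}=1-\pi_{T_1}>\tfrac12,
\]
so one of $T_0$ and $T^c$ has mass above $\frac14$ and serves as $A$. \qed

\section{Technical Lemma}\label{app:step}

\begin{lemma}\label{lem:step}
Consider one query $S$ with $1\le|S|\le\lceil M/2\rceil$.
\begin{enumerate}
\item[(a)] We have $\dr(-H)=I(\pi_S,p_S)\ge(1-\Delta^2)\,I(1/2,p_S)$. Moreover, $I(r,p)$ is non-increasing in $|2r-1|$ and in $p\in(0,\frac12)$.
\item[(b)] If $S$ is a single bin of mass $x\ge\frac12$, then $\dr G\ge\Delta\,C_1(p[\delta])$.
\item[(c)] If $\Delta\le\frac12$ and $A$ is uncut, then $K\Var(\pi'_A)\ge(8\pi_A)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The expected decrease in entropy is $I(\theta;Y)=h(Q(1))-h(p_S)=I(\pi_S,p_S)$, and $|2Q(1)-1|=(1-2p_S)\Delta$. The Taylor series $h(\frac{1+u}2)=\log2-\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}$ gives
\[
I(\pi_S,p_S)=\sum_{k\ge1}\frac{(1-2p_S)^{2k}}{2k(2k-1)}\,\big(1-\Delta^{2k}\big).
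\]
This formula shows both monotonicity statements. The inequality follows from $1-\Delta^{2k}\ge1-\Delta^2$.

(b) Let $S=\{i\}$. By \eqref{eq:bayes}, $1-\pi_i'=(1-x)B_0(Y)/Q(Y)$. Since $G(\bpi')\ge-\log(1-\pi_i')$ and $G(\bpi)=-\log(1-x)$,
\[
\dr G\ge D(Q\|B_0)\ge D(Q\|B_0)-D(Q\|B_1)=\sum_yQ(y)\log\frac{B_1(y)}{B_0(y)}.
\]
As $Q=xB_1+(1-x)B_0$, the last sum equals $(2x-1)C_1(p[\delta])=\Delta\,C_1(p[\delta])$.

(c) Since $A$ is uncut, \eqref{eq:bayes} gives $\pi_A'=\pi_AB_b(Y)/Q(Y)$ for a fixed $b\in\{0,1\}$. For both values of $y$,
\[
|B_1(y)-Q(y)|=(1-\pi_S)(1-2p_S),\qquad |B_0(y)-Q(y)|=\pi_S(1-2p_S).
\]
Both quantities are at least $(1-2p_{\max})/4$, because $\frac14\le\pi_S\le\frac34$. Using $1/Q(0)+1/Q(1)\ge4$, we obtain
\[
\Var(\pi_A')=\pi_A^2\sum_y\frac{(B_b(y)-Q(y))^2}{Q(y)}\ge\frac{(1-2p_{\max})^2}{4}\,\pi_A^2=\frac{(8\pi_A)^2}{K}.\qedhere
\]
\end{proof}

\end{document}
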